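# Divergence of typical martingales: arbitrary filtrations, optimal rates and optimal sets of points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalenda and Spurný proved that, for a filtration of finite σ-algebras, a Baire-typical martingale diverges at a typical point. They conjectured that their results extend to general filtrations. We settle this conjecture. For $L^p$-bounded martingales it is true; for $p<\infty$ it holds with the optimal rate of divergence and with an exceptional set that is both σ-porous and shy. Three of their assertions can fail, and for each we give a necessary and sufficient condition. For finite filtrations we determine exactly the sets on which a typical martingale diverges everywhere. We also strengthen Hejný's porosity theorem for bounded martingales and disprove its expected extension to $p<\infty$.

## 1. Introduction

### 1.1. Setting

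Let $(\Sigma_n)_{n\ge1}$ be a filtration on $(\Omega,\Sigma,P)$, let $\Sigma_0$ be trivial, and put $\mathcal A=\bigcup_n\Sigma_n$. Subsets of $\Omega$ are taken modulo null sets. A superscript $+$ denotes the non-null members of an algebra, and $\mathcal A|_B$ denotes the members contained in $B$. An integrable function $g$ also denotes the martingale $(\mathbb E(g\mid\Sigma_n))$.

We use the following spaces from [KS].

- $M_p$, $1\le p\le\infty$, is the Banach space of martingales $f=(f_n)$ with $\|f\|_p=\sup_n\|f_n\|_p<\infty$.
- $M_1^u$ is the closed subspace of uniformly integrable martingales in $M_1$, and $M_1^s$ that of martingales tending to $0$ almost surely.
- $M_{p,1}$ is the closed unit ball of $M_p$, with the topology inherited from $\prod_nL^p(\Sigma_n)$.

*Typical* means "belonging to a suitable comeager set".

For $A\in\Sigma_N^+$ put
$$f(A)=\frac1{P(A)}\int_Af_N\,dP,\qquad \|f\|_{p,A}=\sup_{n\ge N}\|f_n1_A\|_p .$$
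Neither depends on $N$. For $p<\infty$ the set function $\|f\|_{p,A}^p$ is finitely additive, and Hölder's inequality gives
$$|f(A)|\le \|f\|_{p,A}\,P(A)^{-1/p}.\tag{1}$$

As in [KS, §7], let $X$ be the space of decreasing chains $x=(B_n)$ with $B_n\in\Sigma_n^+$. It carries the product topology given by the metric $P(A\triangle B)$. We put $f_n(x)=f(B_n)$, which is jointly continuous in $(f,x)$. If all $\Sigma_n$ are purely atomic, $K\subset X$ denotes the space of chains in which each $B_n$ is an atom of $\Sigma_n$. Both spaces are completely metrizable, but $X$ need not be separable.

Write $\mathbb B(x,r)$ for an open ball. A set $A$ in a metric space is *lower porous* if for each $x\in A$ there is $\alpha>0$ such that, for all small $r$, the set $\mathbb B(x,r)\setminus A$ contains a ball of radius $\alpha r$. It is *upper porous* if this is required only along a sequence $r\to0$.

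We call a subset $H$ of a Banach space *1-porous* if for all $f$, $r>0$ and $0<\theta<1$ there is $g$ with $\|g-f\|\le r$ and $\mathbb B(g,\theta r)\cap H=\emptyset$. This gives lower porosity with the largest possible constant. A Borel set is *shy* if some compactly supported probability measure vanishes on all its translates. Countable unions of shy sets are shy [HSY].

### 1.2. Previous results

Extending work of Spurný and Zelený [SZ], Kalenda and Spurný [KS, §4] proved the following for finite (and, in §7, discrete) filtrations such that $K$ has no isolated points.

- A typical $f$ in $M_p$ or $M_{p,1}$ ($p<\infty$), in $M_1^u$, or in $M_1^s$ has $\limsup f_n(x)=+\infty$ and $\liminf f_n(x)=-\infty$ at a typical $x\in K$.
- The same holds in $M_{\infty,1}$ with $\pm1$ in place of $\pm\infty$.
- A typical $f\in M_\infty$ diverges at a typical point.
- A typical $f\in M_{1,1}$ belongs to $M_1^s$.

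They asked whether $M_{1,1}\cap M_1^s$ is $G_\delta$ (Question 4.4). They conjectured that all these results hold on $X$ whenever the algebra $\mathcal A$ has no atoms (Question 7.1).

The strongest later results I know are those of Hejný [H], for the dyadic filtration on $2^{\mathbb N}$ with the uniform measure. Let $\rho(x,y)=1/\min\{n:x_n\ne y_n\}$.

- **(H1)** Every $f\in M_\infty$ outside a 1-porous set has a σ-lower porous convergence set in $(2^{\mathbb N},\rho)$.
- **(H2)** For $p<\infty$, every $f\in M_p$ outside a σ-lower porous set has infinite oscillation on a comeager set.

Hejný expects an analogue of (H1) for $p<\infty$ and presents (H2) as partial progress towards it.

For individual martingales, Lecomte and Zelený [LZ] showed that every null $G_{\delta\sigma}$ subset of $2^{\mathbb N}$ is the divergence set of a bounded martingale.

### 1.3. New results for arbitrary filtrations

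Let $Z$ denote $X$ or, when it is defined, $K$. We assume that **$Z$ has no isolated points**. This follows from the hypothesis of the conjecture. It is also necessary, since an isolated chain is eventually constant.

For $Z=X$, define *nodes* recursively. The pair $(0,\Omega)$ is a node. If $(n,D)$ is a node and $\Sigma_{n+1}|_D$ is finite, its children are the nodes $(n+1,D')$, where $D'$ runs over the atoms of $\Sigma_{n+1}|_D$. Otherwise $(n,D)$ is *terminal*, and for $k\ge1$ we put
$$D^{(k)}=D\setminus\bigcup\{\text{atoms of }\Sigma_{n+1}\text{ of measure}\ge1/k\}\in\Sigma_{n+1}^+ .$$
For $Z=K$, all pairs $(n,D)$ with $D$ an atom of $\Sigma_n$ are nodes, and none is terminal.

The *cells* are the sets $D$ coming from nodes, together with the sets $D^{(k)}$. They form a countable indexed family. For example, if $\Sigma_1$ is atomless, every cell equals $\Omega$.

Consider three conditions.

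- **(S)** For every cell $C$, some $f\in M_1^s$ has $\|f\|_{1,C}>0$.
- **(R)** For every cell $C$, every $N$ and every $\delta>0$, some $A\in\mathcal A^+$ with $A\subset C$ has $P(A\mid\Sigma_N)\le\delta$ a.s.
- **(NS)** There are no $n$ and $B\in\Sigma_n^+$ with $\mathcal A|_B=\Sigma_n|_B$.

**Theorem A.** *Let $1\le p<\infty$, and let $\varphi:(0,1]\to(0,\infty)$ be continuous with $\varphi(t)=o(t^{-1/p})$ as $t\to0$.*

**(a)** *Let $Y=M_p$, or let $p=1$ and $Y=M_1^u$. There is a countable union of closed, convex, shy, 1-porous sets outside which every $f\in Y$ satisfies*
$$\limsup_n\frac{f_n(x)}{\varphi(P(B_n))}=+\infty,\qquad \liminf_n\frac{f_n(x)}{\varphi(P(B_n))}=-\infty\tag{2}$$
*at a typical $x=(B_n)\in Z$. A typical $f\in M_{p,1}$ also satisfies (2) at a typical point.*

**(b)** *If (S) holds, the first assertion of (a) holds for $p=1$ and $Y=M_1^s$. If (S) fails, all $f\in M_1^s$ converge on a common nonempty open set.*

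**(c)** *For every $f\in M_\infty$ outside a closed 1-porous set there is $c>0$ such that $\operatorname{osc}f_n(x):=\limsup f_n(x)-\liminf f_n(x)\ge c$ at a typical point.*

**(d)** *A typical $f\in M_{\infty,1}$ has $\limsup f_n(x)=1$ and $\liminf f_n(x)=-1$ at a typical point if and only if (R) holds.*

**(e)** *The set $M_{1,1}\cap M_1^s$ is always $G_\delta$ in $M_{1,1}$. It is comeager if and only if (NS) holds. Moreover, (NS) implies (S) and (R).*

*In each positive case of (a)–(d), the corresponding set of pairs $(f,x)$ is comeager in the product.*

By (1), no martingale in $M_p$ satisfies (2) with $\varphi(t)=t^{-1/p}$, so the rate is optimal. For $Z=K$ condition (NS) is automatic. Thus the case $\varphi\equiv1$ already contains the main results of [KS], as well as (H2).

Theorem A answers both questions of [KS]. Their conjecture holds in full exactly under (NS). It fails for the constant atomless filtration $\Sigma_n=\Sigma$, which satisfies their hypothesis but none of (S), (R), (NS). No separability assumption is needed, because we do not use the Kuratowski–Ulam theorem.

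### 1.4. New results for finite filtrations

In Theorems B–D all $\Sigma_n$ are finite, $K$ has no isolated points, and $P$ is regarded as a Borel measure on the compact space $K$. The letter $Y$ denotes any of the martingale spaces of §1.1.

**Theorem B.** *Let $E\subset K$ be an arbitrary set.*

**(a)** *If $E$ is null, then every $f\in M_\infty$ outside a 1-porous set diverges at every point of $E$.*

**(b)** *If $Y\ne M_\infty$, then a typical $f\in Y$ diverges at every point of $E$ if and only if $E$ is contained in a null $F_\sigma$ set.*

By Doob's theorem, the hypothesis of (a) is necessary. Part (a) contains (H1), with a set of points that no longer depends on $f$ (see §4.4). Part (b) is a martingale counterpart of the theorem of Preiss and Tišer on typical Lipschitz functions [PT]; see also [DM].

For $Y\neq M_\infty$, the *level sets* of $f\in Y$ are the following compact sets, where $L\in\mathbb N$ and both signs are taken:

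- $\{x:\sup_n|f_n(x)|\le L\}$, if $Y=M_1$ or $Y=M_1^s$;
- $\{x:\sup_{n\ge L}\pm f_n(x)\le1-1/L\}$, if $Y=M_{\infty,1}$;
- $\{x:\sup_n\pm f_n(x)\le L\}$, in the other cases.

They cover the convergence set of $f$. A family of compact sets is *hereditary* if it contains all compact subsets of its members.

**Theorem C.** *Let $\mathcal I$ be a hereditary family of compact subsets of $K$ that is $G_\delta$ in the Vietoris topology and satisfies $\sup_{F\in\mathcal I}P(F)=1$. Then the convergence set of a typical $f\in Y$ is covered by countably many members of $\mathcal I$. If $Y\ne M_\infty$, all level sets of a typical $f$ belong to $\mathcal I$.*

Meagerness of the convergence set is the special case where $\mathcal I$ consists of the nowhere dense compact sets. For $p<\infty$, Doob's theorem shows that $\sup_{F\in\mathcal I}P(F)=1$ is necessary for even one martingale to have all its level sets in $\mathcal I$.

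**Theorem D.** *Fix a compatible metric on $K$.*

**(a)** *The convergence set of a typical $f\in Y$ has Hausdorff dimension $\inf\{\dim_HS:P(S)=1\}$, the least value that Doob's theorem allows.*

**(b)** *In the dyadic case with the metric $\rho$, the convergence set of a typical $f\in Y$ is σ-upper porous.*

**(c)** *Let $Y$ be $M_p$ with $p<\infty$, $M_1^u$ or $M_1^s$. For every compatible metric, the convergence set of a typical $f\in Y$ is not σ-lower porous.*

So the expected analogue of (H1) is false for every $p<\infty$. Its upper-porosity version holds for Baire-typical martingales.

## 2. Reduction to cells

We partition each cell into finitely many non-null *pieces*. A cell coming from a node is its own only piece. A cell $D^{(k)}$ belonging to a terminal node $(n,D)$ is partitioned, once and for all, into finitely many $\Sigma_{n+1}$-sets of measure less than $1/k$. This is possible because all its atoms have measure less than $1/k$.

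Call $A$ *$m$-admissible* if $A\in\Sigma_m^+$ (when $Z=X$), or if $A$ is an atom of $\Sigma_m$ (when $Z=K$).

For a node $(n,D)$ with line of ancestors $D_0\supset\dots\supset D_n=D$, put
$$O(n,D)=\{x\in Z:B_i=D_i\text{ for }1\le i\le n\}.$$
This set is nonempty and open. For $K$ this is clear. For $X$ it follows by induction, since $B_i$ has only finitely many possible values once $B_{i-1}=D_{i-1}$.

The next lemma is the key point: countably many cells control all open sets.

**Lemma 1.**

(i) *For every nonempty open $W\subset Z$ there are a cell $C$ and an integer $N$ with the following property. If $m>N$ and $A$ is an $m$-admissible subset of a piece of $C$, then some chain in $W$ has $m$-th term $A$.*

(ii) *For these $W$ and $C$, let $A\subset C$ be in $\mathcal A^+$, and let $f$ be a martingale with $f(A)>c$. Then for every large $m$ some $x\in W$ has $f_m(x)>c$.*

(iii) *For every cell $C$ there is a nonempty open set all of whose chains are eventually contained in $C$.*

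*Proof.* (i) If $Z=K$, then $W$ contains some $O(N,C)$, and this suffices.

Let $Z=X$. Choose $(B_i)\in W$ and $N,k$ such that $W$ contains all chains $(B_i')$ with $P(B_i\triangle B_i')<1/k$ for $i\le N$. The nodes of level $N$ and the terminal nodes of smaller level form a finite partition of $\Omega$. So $B_N$ meets one of them, say $(n,D)$. Since $D$ is an atom of $\Sigma_n$, we have $D\subset B_i$ for $i\le n$.

Put $C=D$ if $n=N$, and $C=D^{(k)}$ if $n<N$. Given a piece $Q$ of $C$ and an $m$-admissible $A\subset Q$, define
$$B_i'=B_i\cup Q\quad(i\le N),\qquad B_i'=Q\quad(N<i<m),\qquad B_i'=A\quad(i\ge m).$$
For $i\le n$ we have $B_i'=B_i$. For $n<i\le N$ we have $Q\in\Sigma_i$ and $P(Q)<1/k$. Hence $(B_i')$ is a chain in $W$.

(ii) For large $m$, the set $A$ is a countable disjoint union of $m$-admissible sets, each contained in a piece. One of them, $A'$, has $f(A')>c$. Apply (i) to $A'$.

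(iii) For a node take $O(n,D)$. For $D^{(k)}$ take $O(n,D)\cap\{x:P(B_{n+1})<1/k\}$. ∎

Let $Y$ be $M_p$ ($p<\infty$), $M_1^u$ or $M_1^s$, with $p=1$ in the last two cases. Call $A\in\mathcal A$ *charged* if $\|f\|_{p,A}>0$ for some $f\in Y$. For $M_p$ and $M_1^u$ every non-null set is charged. For $M_1^s$, condition (S) says that all cells are charged.

**Lemma 2.** *Suppose that all cells are charged. Then each cell has a piece containing disjoint sets $A_1,A_2,\dots$, where $A_j$ is $m_j$-admissible and $m_j\ge j$, with the following property. For the functionals $\lambda_j(f)=P(A_j)^{1/p}f(A_j)$ there are $e_j\in Y$ such that*
$$\|e_j\|_p=1,\qquad\lambda_i(e_j)=\delta_{ij},\qquad\sum_j|\lambda_j(f)|^p\le\|f\|_p^p\quad(f\in Y).\tag{3}$$

*Proof.* A set $A\in\Sigma_m$ is uncharged exactly when $f_n1_A=0$ for all $f\in Y$ and $n\ge m$. So the uncharged sets in $\Sigma_m$ form a σ-ideal, which has a largest element modulo null sets.

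We first show that every cell contains infinitely many disjoint charged sets. Consider $D^{(k)}$, where $(n,D)$ is terminal. Let $T$ be the complement of the largest uncharged set in $\Sigma_{n+1}$. For every $l\ge k$, the set $T$ meets a piece of $D^{(l)}\subset D^{(k)}$. Thus $T\cap D^{(k)}$ contains $\Sigma_{n+1}$-sets of arbitrarily small positive measure. It therefore contains infinitely many disjoint non-null $\Sigma_{n+1}$-sets, and all of them are charged.

This also deals with nodes that are terminal or have a terminal descendant. For any other node, each descendant $(m,D')$ eventually splits, since otherwise $O(m,D')$ would be a single point. So there are infinitely many disjoint descendants, and they are charged because they are cells.

Intersecting with the finitely many pieces, we find one piece containing infinitely many disjoint charged sets. By the σ-ideal property, a charged set contains a charged $m$-admissible set for every large $m$. This gives the sets $A_j$. The inequality in (3) follows from (1).

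If $Y\ne M_1^s$, put $e_j=P(A_j)^{-1/p}1_{A_j}$. If $Y=M_1^s$, choose $f\in Y$ with $\|f\|_{1,A_j}=1$ and use Krickeberg's construction
$$(e_j)_n=\lim_{m\to\infty}\mathbb E(|f_m|1_{A_j}\mid\Sigma_n).$$
The sequence on the right is eventually increasing, so $e_j$ is a nonnegative martingale of mean one. For large $n$, the function $(e_j)_n$ vanishes off $A_j$ and dominates $|f_n|1_{A_j}$. The mean of their difference tends to $0$. Hence $(e_j)_n\to0$ in probability, and $e_j\in M_1^s$. In both cases (3) holds. ∎

## 3. Proof of Theorem A

### Parts (a) and (b)

Suppose that all cells are charged. For each cell take the objects of Lemma 2, and for $L\in\mathbb N$ put
$$H=\{f\in Y:\lambda_j(f)\le\varepsilon_j\text{ for all }j\ge L\},\qquad \varepsilon_j=L\,P(A_j)^{1/p}\varphi(P(A_j)).$$
The sets $A_j$ are disjoint, so $\varepsilon_j\to0$. We obtain countably many closed convex sets $\pm H$.

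Suppose that $f$ lies in none of them. Then for each cell $\limsup_j\pm f(A_j)/\varphi(P(A_j))=+\infty$. By Lemma 1(i), each of the open sets
$$\{x:\ \pm f_n(x)>L\varphi(P(B_n))\text{ for some }n\ge L\}$$
is dense. So (2) holds on a dense $G_\delta$ set.

*$H$ is 1-porous.* Fix $f,r,\theta$. By (3), $\lambda_j(f)\to0$. So for large $j$, every $g\in\mathbb B(f+re_j,\theta r)$ satisfies
$$\lambda_j(g)>\lambda_j(f)+(1-\theta)r>\varepsilon_j .$$

*$H$ is shy.* Choose disjoint finite sets $I_k$ of integers $j\ge L$ such that $|I_k|\ge4^{kp}$ and $\varepsilon_j\le2^{-k-1}$ on $I_k$. Let $J_k$ be independent and uniformly distributed on $I_k$. The law of $h=\sum_k2^{-k}e_{J_k}$ has compact support. If $f+h\in H$, then $\lambda_{J_k}(f)\le-2^{-k-1}$ for every $k$. By (3), the probability of this is at most
$$\inf_k\frac{(2^{k+1}\|f\|_p)^p}{|I_k|}=0 .$$

*The space $M_{p,1}$.* Each $\lambda_j$ is continuous on $M_{p,1}$, so $H\cap M_{p,1}$ is closed there. For $f\in M_{p,1}$ and $0<t<1$, the martingale $(1-t)f+te_j$ lies in $M_{p,1}\setminus H$ for large $j$. It is within $2t$ of $f$ in norm. So $H\cap M_{p,1}$ is nowhere dense.

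Finally, suppose that (S) fails for a cell $C$. On the open set given by Lemma 1(iii), every $f\in M_1^s$ has $f_n(x)=0$ for all large $n$.

### Part (c)

For $f\in M_\infty$ put
$$\omega(f)=\inf_{C\text{ a cell}}\ \sup\{f(A)-f(A'):A,A'\in\mathcal A^+,\ A,A'\subset C\}.$$
This function is 2-Lipschitz. The set $\{x:\operatorname{osc}f_n(x)<\omega(f)\}$ is covered by the countably many closed sets
$$\{x:a\le f_n(x)\le b\text{ for all }n\ge N\},\qquad a,b\in\mathbb Q,\quad b-a<\omega(f).$$
Suppose one of them had nonempty interior. Lemma 1(ii), applied to $\pm f$, would give a cell $C$ with $a\le f(A)\le b$ for all $A\subset C$ in $\mathcal A^+$. This contradicts $b-a<\omega(f)$. Hence $\operatorname{osc}f_n(x)\ge\omega(f)$ at a typical point.

It remains to show that $\{\omega=0\}$ is 1-porous. Fix $f$ and $r>0$. List the cells as $C_1,C_2,\dots$, each infinitely often. By Lemma 2 for $M_2$, each cell contains infinitely many disjoint members of $\mathcal A^+$. So we can choose inductively disjoint $A_i^+,A_i^-\subset C_i$ in $\mathcal A^+$ with
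$$f(A_i^+)\ge f(A_i^-),\qquad P(A_i^+\cup A_i^-)\le2^{-i}P(A_j^\pm)\quad(j<i).$$
Let $R_i=\bigcup_{j>i}(A_j^+\cup A_j^-)$, so that $P(R_i)\le2^{-i}P(A_i^\pm)$. Put $h=\pm1$ on the pairwise disjoint sets $A_i^\pm\setminus R_i$, and $h=0$ elsewhere.

Then $\pm h(A_i^\pm)\ge1-2^{1-i}$, so $\omega(f+rh)\ge2r$. Therefore $\omega>0$ on $\mathbb B(f+rh,r)$.

### Part (d)

Assume (R). For a cell $C$ and a rational $c<1$, consider the open set
$$G=\{f\in M_{\infty,1}:f(A)>c\text{ for some }A\in\mathcal A^+,\ A\subset C\}.$$
Given $f,N,\delta$, take $A$ as in (R) and put $g=f_N1_{\Omega\setminus A}+1_A$. Then $g\in G$, and $\|g_n-f_n\|_\infty\le2\delta$ for $n\le N$. So $G$ is dense.

If $f$ belongs to all the sets $\pm G$, then by Lemma 1(ii) every open set $\{x:\pm f_n(x)>c\text{ for some }n\ge L\}$ is dense. This gives the assertion.

Conversely, let (R) fail for $C,N,\delta$. Consider the nonempty open set of $f\in M_{\infty,1}$ with $\|1+f_N\|_\infty<\delta$. For such $f$ and large $m$, the set $A=C\cap\{f_m\ge0\}$ satisfies $1_A\le1+f_m$. Hence $P(A\mid\Sigma_N)\le\delta$, and so $A$ is null. Thus $\limsup f_n(x)\le0$ on the open set given by Lemma 1(iii).

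### The sets of pairs

By joint continuity, the sets of pairs in (a), (b) and (d) are $G_\delta$. So is $\{(f,x):\operatorname{osc}f_n(x)\ge\omega(f)>0\}$ in (c). In the positive cases these sets have dense sections for a dense set of $f$, so they are dense.

### Part (e)

For $f\in M_1$ with almost sure limit $f_\infty$, we have $\mathbb E(|f_n|\wedge1)\to\mathbb E(|f_\infty|\wedge1)$. Consequently
$$M_{1,1}\cap M_1^s=\bigcap_kG_k,\qquad G_k=\bigcup_{n\ge k}\{f\in M_{1,1}:\mathbb E(|f_n|\wedge1)<1/k\},$$
and each $G_k$ is open.

If (NS) fails for $B\in\Sigma_n^+$, then every martingale has $f_m=f_n$ on $B$ for all $m\ge n$. So the nonempty open set $\{f:f(B)\ne0\}$ misses $M_1^s$. For the converse we need a lemma.

**Lemma 3.** *Assume (NS). For all $N$ and $\varepsilon>0$ there is $A\in\mathcal A$ such that $u=P(A\mid\Sigma_N)$ satisfies $u\le\varepsilon$ a.s. and $P(u=0)<\varepsilon$.*

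*Proof.* Fix $n$. Let $\mathcal F_n=\{A\in\mathcal A:P(A\mid\Sigma_n)\le\frac12\}$, and write $\hat A=\{P(A\mid\Sigma_n)>0\}$. We claim that
$$\sup_{A\in\mathcal F_n}P(\hat A)=1.\tag{4}$$
The sets $\hat A$ with $A\in\mathcal F_n$ are closed under finite unions: for $A,A'\in\mathcal F_n$, use $A\cup(A'\setminus\hat A)$. By exhaustion, it suffices to show that each $B\in\Sigma_n^+$ meets one of them.

Choose $A_0\subset B$ in $\mathcal A\setminus\Sigma_n$. Then $w=P(A_0\mid\Sigma_n)$ is not $\{0,1\}$-valued. Replacing $A_0$ by $B\setminus A_0$ if necessary, we have $P(0<w\le\frac12)>0$. The set $A_0\cap\{w\le\frac12\}$ is as required. This proves (4).

Now suppose that $A\in\Sigma_n$, where $n\ge N$, and that $u=P(A\mid\Sigma_N)$ has $P(u=0)<\varepsilon$. Choose $A_j\in\mathcal F_n$ with $P(\hat A_j)\to1$. Then
$$u_j:=P(A\cap A_j\mid\Sigma_N)=\mathbb E\big(1_AP(A_j\mid\Sigma_n)\mid\Sigma_N\big)\le u/2 .$$
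The function $u_j$ has the same zero set as $P(A\cap\hat A_j\mid\Sigma_N)$, which tends to $u$ in $L^1$. So $P(u_j=0)<\varepsilon$ for large $j$. Start with $A=\Omega$ and repeat this halving finitely many times. ∎

Assume (NS). We concentrate the mass of a martingale on a small set, as in [KS, Proposition 5.9]. Given $f\in M_{1,1}$, $N$ and $\varepsilon<1/k$, take $A$ and $u$ from Lemma 3. Put $g=f_N1_A/u$, with $g=0$ where $u=0$.

Then $\|g\|_1\le1$, and $g_N=f_N1_{\{u>0\}}$ tends to $f_N$ in $L^1$ as $\varepsilon\to0$. For large $n$ we have $g_n=g$, so $\mathbb E(|g_n|\wedge1)\le P(A)\le\varepsilon$. Hence $G_k$ is dense, and $M_{1,1}\cap M_1^s$ is comeager.

In particular $M_1^s$ meets the open set $\{f:f(C)\ne0\}$ for every cell $C$, which gives (S). To verify (R) we may increase $N$ so that $C\in\Sigma_N$. Then $A\cap C$ works, where $A$ comes from Lemma 3 with $\varepsilon<\min(\delta,P(C))$. Theorem A is proved. ∎

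## 4. Finite filtrations

From now on we work on $K$, and sets are no longer identified modulo null sets. A *cylinder of level $n$* consists of the chains with a given $n$-th term, and $D_n(x)$ is the one containing $x$. Cylinders are clopen, uncountable and of positive measure. Every open set is a countable disjoint union of cylinders.

We use the standard identifications. Through $\mu(D)=P(D)f(D)$, the space $M_1$ is the space of finite signed Borel measures on $K$. Its subspaces $M_1^u$ and $M_1^s$ consist of the absolutely continuous and the singular measures. For $p>1$ we have $M_p=L^p(K,P)$.

Let $U(f)$ be the union of the cylinders $D$ such that $f(D')=f(D)$ for all cylinders $D'\subset D$. Call $f$ *tame* if $P(U(f))=1$.

Tame martingales are dense in every $Y\ne M_\infty$. In $M_p$ ($1<p<\infty$), $M_1^u$ and $M_{p,1}$, use martingales stopped at a fixed time. In $M_1^s$, use measures with compact null support, which are dense by inner regularity. In $M_1$, use sums of the two kinds.

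### 4.1. Proof of Theorem B(a)

Nested covers of a null set are the classical way to produce one divergent martingale (cf. [LZ]). Here the signs are chosen so that a given martingale cannot cancel the oscillation.

Fix $f\in M_\infty$ and $r>0$. Let $\mathcal U_1$ consist of the cylinders of level $1$. For each $D\in\mathcal U_k$ choose an open set $V_D$ with
$$E\cap D\subset V_D\subset D,\qquad P(V_D)\le2^{-k}P(D).$$
Partition each $V_D$ into cylinders. These cylinders form $\mathcal U_{k+1}$.

Put $s(D)=1$ for $D\in\mathcal U_1$. Let $k\ge2$, and let $D_k\in\mathcal U_k$ have ancestors $D_i\in\mathcal U_i$ for $i<k$. Choose an integer $j\in[k/2,k)$ minimizing $|f(D_k)-f(D_j)|$, and put $s(D_k)=-s(D_j)$.

Define $h=s(D)$ on the pairwise disjoint sets $D\setminus V_D$, and $h=0$ elsewhere. Then $|h|\le1$, and $|h(D)-s(D)|\le2^{1-k}$ for $D\in\mathcal U_k$. Put $g=f+rh$.

Let $x\in E$, and let $D_k\in\mathcal U_k$ contain $x$. The numbers $g(D_k)$ form a subsequence of $(g_n(x))$. For each $m$, the pigeonhole principle gives $m\le i<k\le2m$ with $|f(D_k)-f(D_i)|\le2\|f\|_\infty/m$. Since $i\ge k/2$, the index $j\ge m/2$ chosen for $D_k$ satisfies the same inequality. As $s(D_j)=-s(D_k)$, we get
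$$|g(D_k)-g(D_j)|\ge r(2-2^{1-k}-2^{1-j})-2\|f\|_\infty/m .$$
Letting $m\to\infty$ gives $\operatorname{osc}g_n(x)\ge2r$. Hence every martingale in $\mathbb B(g,r)$ diverges at every point of $E$. ∎

### 4.2. Proof of Theorem C

For $Y=M_\infty$, take $F_k\in\mathcal I$ with $P(F_k)\to1$ and apply Theorem B(a) to $K\setminus\bigcup_kF_k$.

Let $Y\ne M_\infty$. Fix $L$, and let $\Lambda(f)$ be the corresponding level set. By symmetry we take the plus sign. Write the complement of $\mathcal I$ in the hyperspace as a union of compact families $\mathcal H_k$, and put
$$T_k=\{f\in Y:H\subset\Lambda(f)\text{ for some }H\in\mathcal H_k\}.$$
The relation $x\in\Lambda(f)$ is closed in $Y\times K$. So $T_k$ is the projection of a closed subset of $Y\times\mathcal H_k$ along a compact factor, and is therefore closed. If $f\notin\bigcup_kT_k$, then $\Lambda(f)\in\mathcal I$. Conversely, by heredity, $\Lambda(g)\in\mathcal I$ implies $g\notin\bigcup_kT_k$. It therefore suffices to show that such $g$ are dense.

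Take $F\in\mathcal I$ such that $V=K\setminus F$ has small measure. We modify $f$ on $V$.

- If $Y=M_1$ or $M_1^s$, partition $V$ into cylinders $D_i$. Choose $x_i\in D_i$ with $P(\{x_i\})=0$, and signs $s_i=\pm1$ with $s_if(D_i)\ge0$. Put $g=f+(L+1)\sum_is_iP(D_i)\delta_{x_i}$.
- If $Y=M_{\infty,1}$, put $g=f1_F+1_V$.
- In the other cases we may assume by density that $f$ is bounded, and that $\|f\|_p<1$ if $Y=M_{p,1}$. Put $g=f+(L+1+\|f\|_\infty)1_V$.

In each case $\Lambda(g)\subset F$, so $\Lambda(g)\in\mathcal I$. Moreover $g\in Y$ when $P(V)$ is small, and $g\to f$ in $Y$ as $P(V)\to0$. ∎

### 4.3. Proof of Theorem B(b)

If $E$ is contained in a null $F_\sigma$ set, apply Theorem C to the family of compact sets disjoint from that $F_\sigma$ set.

For the converse, if $Y=M_{p,1}$ with $p<\infty$, we first replace $Y$ by its unit sphere. The sphere is $G_\delta$ because the norm is lower semicontinuous. It is dense because one can add a suitable multiple of a late martingale difference to a stopped martingale. Normalized stopped martingales are tame and dense in it.

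Fix a complete metric on $Y$. Let $G_k$ be dense open sets such that all members of $\bigcap_kG_k$ diverge everywhere on $E$. By Doob's theorem, $E$ contains no atom of $P$.

Put $v=1$ if $Y=M_{\infty,1}$, and $v=0$ otherwise. A *position* is a pair $(f,D)$, where $f\in Y$, $D$ is a cylinder, and $f(D')=v$ for all cylinders $D'\subset D$.

**Step 1.** *If $(f,D)$ is a position and $g^j\to f$ in $Y$, then $\sup_n|g^j_n-f_n|\to0$ in probability on $D$.*

Let $D$ have level $N$. The terms with $n\le N$ converge uniformly. By Doob's maximal inequality, it suffices to show that $\sup_{n\ge N}\int_D|g_n^j-v|\,dP\to0$.

This is clear for the norm topologies. In $M_{\infty,1}$ the integral equals $\int_D(1-g_N^j)\,dP$, which tends to $0$. On the sphere, lower semicontinuity gives $\liminf_j\|g^j\|_{p,K\setminus D}\ge1$, so $\|g^j\|_{p,D}\to0$.

**Step 2.** *Let $(f,D)$ be a position, $k\in\mathbb N$ and $r>0$. There are a closed null set $F$ and countably many positions $(g,D')$, with $g\in G_k\cap\mathbb B(f,r)$, such that each non-atom $x\in D\setminus F$ satisfies, for one of them,*
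$$x\in D'\quad\text{and}\quad\sup_n|g_n(x)-f_n(x)|<2^{-k}.\tag{5}$$

Choose tame $g^j\in G_k\cap\mathbb B(f,r)$ tending to $f$. The sets
$$O_j=\{x\in D\cap U(g^j):\sup_n|g_n^j(x)-f_n(x)|<2^{-k}/3\}$$
are open, because both sequences are locally independent of $x$ on $D\cap U(g^j)$. By Step 1, the closed set $F=D\setminus\bigcup_jO_j$ is null.

Let $x\in O_j$ be a non-atom, and let $D'=D_m(x)$ with $m$ large. Then $c=g^j(D')$ does not depend on $m$, and $|c-v|<2^{-k}/3$. Put
$$g=g^j+(v-c)1_{D'},$$
divided by its norm if $Y$ is a sphere. If $Y=M_1^s$, then $c=0$ and $g=g^j$.

In all cases $(g,D')$ is a position. As $m\to\infty$ we have $P(D')\to0$, so $g\to g^j$ in $Y$ and the normalizing factor tends to $1$. For large $m$ we thus have $g\in G_k\cap\mathbb B(f,r)$ and (5). These positions are indexed by the pairs $(j,D')$, so there are countably many.

**Step 3.** Every cylinder $D^0\ne K$ occurs in a position $(f^0,D^0)$. Close this position under Step 2, for all $k$ and all rational $r>0$. We get countably many positions and countably many closed null sets. Let $F^*$ be the union of the latter.

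Let $x\in D^0\setminus F^*$ be a non-atom, and put $r_0=1$. Inductively choose positions $(f^k,D^k)$ from our family, with $x\in D^k$, and rationals $0<r_k<2^{-k}$ such that
$$\overline{\mathbb B(f^k,r_k)}\subset G_k\cap\mathbb B(f^{k-1},r_{k-1}),\qquad\sup_n|f^k_n(x)-f_n^{k-1}(x)|<2^{-k}.$$
Then $f^k$ converges to some $f\in\bigcap_kG_k$. Each sequence $(f_n^k(x))_n$ is eventually equal to $v$, and these sequences converge uniformly to $(f_n(x))_n$. So $f_n(x)\to v$, and $x\notin E$.

Thus $E\cap D^0\subset F^*$. Finitely many such cylinders $D^0$ cover $K$, which finishes the proof. ∎

### 4.4. Proof of Theorem D

**(a)** The lower bound follows from Doob's theorem. Let $s$ be a rational number exceeding the infimum. The compact sets of zero $s$-dimensional Hausdorff measure form a hereditary family. It is $G_\delta$, because having an open cover with $\sum(\operatorname{diam}U_i)^s<1/k$ is an open condition. By inner regularity it contains sets of measure arbitrarily close to $1$. Apply Theorem C for each such $s$.

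**(b)** Let $F_N$ be the compact set of $x\in2^{\mathbb N}$ for which there is no $n\ge N$ with $x_{n+1}=\dots=x_{2n}=0$. Then $P(F_N)\ge1-2^{1-N}$. For any $x$ and $n\ge N$, the point $y=(x_1,\dots,x_n,0,0,\dots)$ satisfies
$$\rho(x,y)\le\frac1{n+1},\qquad\operatorname{dist}(y,F_N)\ge\frac1{2n}.\tag{6}$$
In particular $F_N$ is lower porous. Hence Theorem B(a), applied to $E=K\setminus\bigcup_NF_N$, implies (H1).

Let $\mathcal I$ consist of the compact sets $F$ such that, for each $k$ and each $x\in F$, some $y$ satisfies
$$0<\rho(x,y)<1/k,\qquad\operatorname{dist}(y,F)>\tfrac12\rho(x,y).$$
This family is hereditary, and its members are upper porous. For fixed $k$, the existence of $y$ is an open condition on $(x,F)$. By compactness, its validity for all $x\in F$ is an open condition on $F$. So $\mathcal I$ is $G_\delta$. By (6) it contains every $F_N$, and Theorem C applies.

**(c)** Choose $r_n\in(0,1/n)$ smaller than the distance between any two distinct cylinders of level $n$. Choose $\psi(n)>n$ such that all cylinders of level $\psi(n)$ have diameter less than $r_n/n$. Let $\eta_n$ be the least measure of a cylinder of level $\psi(n)$.

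Call a cylinder $D$ of level $n$ *flat* for $f$ if
$$\sup_{m\ge n}\int_D|f_m-f_n|\,dP<2^{-n}\eta_n .$$
This is an open condition on $f\in Y$. Consider the set of $f$ whose flat cylinders of level at least $k$ cover measure more than $1-1/k$. It is open, and it is dense because it contains all tame martingales. So for a typical $f$, almost every point lies in flat cylinders of arbitrarily high level. Fix such an $f$.

If $D$ is flat of level $n$, Doob's maximal inequality gives
$$P\{x\in D:\sup_{m\ge n}|f_m(x)-f_n(x)|>2^{-n}\}<\eta_n.\tag{7}$$

Let $A$ be any σ-lower porous set. We find a convergence point of $f$ outside $A$. Splitting according to the constants, write $A=\bigcup_iA_i$, where each $A_i$ is lower porous with one constant $\alpha_i$ and one range of radii at all its points.

For each $i$ there is $N_i$ such that every cylinder $D$ of level $n\ge N_i$ contains a cylinder of level $\psi(n)$ disjoint from $A_i$. This is trivial if $D\cap A_i=\emptyset$. If $x\in D\cap A_i$ and $n$ is large, then $\mathbb B(x,r_n)\subset D$ contains a ball of radius $\alpha_ir_n\ge r_n/n$ missing $A_i$, and that ball contains a cylinder of level $\psi(n)$.

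Start with a flat cylinder $D^1$ of level $n_1\ge N_1$. Given a flat cylinder $D^i$ of level $n_i\ge N_i$, choose a cylinder $D'\subset D^i$ of level $\psi(n_i)$ missing $A_i$. Since $P(D')\ge\eta_{n_i}$, by (7) there is $y\in D'$ that lies in flat cylinders of arbitrarily high level and satisfies
$$\sup_{m\ge n_i}|f_m(y)-f_{n_i}(y)|\le2^{-n_i}.$$
Let $D^{i+1}\ni y$ be flat of level $n_{i+1}>\max(\psi(n_i),N_{i+1})$.

The point $x\in\bigcap_iD^i$ lies outside $A$. It satisfies $|f_m(x)-f_{n_i}(x)|\le2^{-n_i}$ whenever $n_i\le m\le n_{i+1}$. Hence $(f_n(x))$ converges. ∎
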